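\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}

\title{Existence of surfaces minimizing total absolute curvature in every regular homotopy class in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regular homotopy classes of immersions of a closed surface $\Sigma$ into $\R^4$ are indexed by the normal Euler number, which runs through all even integers. For $\chi(\Sigma)\le -5$ we prove that each of these classes contains a smooth tight immersion, that is, one whose total absolute curvature equals the Chern--Lashof bound $4-\chi(\Sigma)$. The surface may be orientable or not. In particular, the topology of a tight surface in $\R^4$ does not bound its normal Euler number.
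\end{abstract}

\begin{center}
{\bf AMS subject classification:} 53C42, 53A05, 57R42
\end{center}

\section{Introduction}

Let $\Sigma$ be a closed connected surface. The total absolute curvature of a smooth immersion $f:\Sigma\to\R^4$, with second fundamental form $A$ and area measure $\mu$, is
\begin{equation}\label{eq:tau}
\tau(f)=\frac{1}{2\pi^2}\int_\Sigma\int_{\{\xi\perp df(T_p\Sigma),\ |\xi|=1\}}\big|\det\langle A_p,\xi\rangle\big|\,d\xi\,d\mu(p).
\end{equation}
The inner integrand is the Jacobian of the Gau{\ss} map from the unit normal bundle to $\Sp^3$. Hence $\tau(f)$ is the average over $\xi\in\Sp^3$ of the number of critical points of the height function $h_\xi=\langle\xi,f\rangle$. For almost every $\xi$ this is a Morse function, and if it has $m(\xi)$ local extrema, then it has $2m(\xi)-\chi(\Sigma)$ critical points. This gives the inequality of Chern and Lashof \cite{CL},
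\begin{equation}\label{eq:CL}
\tau(f)=\frac{1}{\pi^2}\int_{\Sp^3}m(\xi)\,d\xi-\chi(\Sigma)\ \ge\ 4-\chi(\Sigma).
\end{equation}
An immersion realizing equality is called \emph{tight}.

We ask which regular homotopy classes contain a tight immersion. By the theory of Smale and Hirsch \cite{Hi}, the class of $f$ is determined by the normal Euler number $e(f)$, which is an even integer; see Section \ref{ss:euler}. So every surface has infinitely many classes. Embeddings occupy only finitely many of them: they have $e=0$ if $\Sigma$ is orientable, and $|e|\le 4-2\chi(\Sigma)$ otherwise \cite{Ma}.

There are reasons to expect a similar restriction for tight immersions. Wintgen's inequality \cite{Wi} shows that the Willmore energy is at least $2\pi(\chi(\Sigma)+|e(f)|)$, so a large Euler number is expensive for quadratic curvature functionals. Moreover, inside its convex hull a tight surface is a saddle surface, and on a minimal surface the normal curvature, whose integral is $2\pi e$ in the closed case, is bounded pointwise by the Gau{\ss} curvature. Our first theorem shows that there is nevertheless no restriction at all.

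\begin{thm}\label{thm:or}
Let $\Sigma$ be a closed orientable surface of genus at least four. For every $e\in 2\Z$ there is a smooth tight immersion $f:\Sigma\to\R^4$ with $e(f)=e$. Thus $\tau$ attains its infimum in every regular homotopy class, and the minimum is $4-\chi(\Sigma)$.
\end{thm}

Some assumption on the topology is needed, since a tight sphere is a convex surface in a hyperplane \cite{CL} and so has $e=0$. Also, smooth cannot be replaced by real analytic. Indeed, by a theorem of Thorbergsson \cite{Th}, an analytic tight orientable surface in $\R^4$ is a torus or lies in a hyperplane.

In $\R^3$, Kuiper \cite{K1,K2} constructed tight immersions of all orientable surfaces and of all non-orientable ones with $\chi\le-2$, and he excluded the projective plane and the Klein bottle. Haab \cite{Ha} excluded the remaining case $\chi=-1$. The existence problem within a regular homotopy class was studied by Pinkall \cite{Pi}, whose theorem is the closest predecessor of ours. He showed that all but finitely many classes of immersed surfaces in $\R^3$ have a tight representative, while the twisted torus has none; see also Cervone \cite{Ce}. In that dimension each surface has only finitely many classes. In dimension five and higher it has just one, and the only smooth tight surface not contained in a four-dimensional affine subspace is the Veronese surface, up to projective equivalence \cite{K3,K4}. This leaves $\R^4$. There the classical examples come from products of convex curves and from projections of the Veronese surface; see the surveys \cite{BK,CR}. To our knowledge it was open even whether $e$ is bounded on the tight immersions of a given surface.

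The paper is organized as follows. In Section 2 we show how to cut and paste saddle surfaces without losing tightness. The main step is Proposition \ref{pro:neck}, which joins the two tangent parabolas $w=\pm z^2$ in $\C^2$ by a saddle neck with prescribed Euler number. We start from a harmonic map of the cylinder which collapses the waist to a point. An arbitrarily small harmonic perturbation opens this point into a plane curve of any turning number $k$, and this contributes $-2k$ to the Euler number. Being small, the perturbation can be cut off where the surface is strictly saddle. It remains to find a tight surface with two suitably tangent sheets. In Section 3 we obtain one from a product of convex curves and prove Theorem \ref{thm:or}. The handles used there are a variant of Kuiper's handles between flat pieces \cite{K2}, modified so that they do not lie in a hyperplane.

Section 4 treats the non-orientable case.

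\begin{thm}\label{thm:non}
Let $\Sigma$ be a closed non-orientable surface with $\chi(\Sigma)\le-5$. For every $e\in2\Z$ there is a smooth tight immersion $f:\Sigma\to\R^4$ with $e(f)=e$. Thus $\tau$ attains its infimum $4-\chi(\Sigma)$ in every regular homotopy class.
\end{thm}

Here the tangent sheets come from a harmonic immersion of the curve $y^2=1-x^5$, which we insert into a projected Veronese surface. Together the two theorems answer the question for all closed surfaces with $\chi\le-5$. We do not claim that this bound is sharp. Apart from the sphere, nine surfaces have $\chi\ge-4$, and for these we do not determine which classes occur.

\section{Local surgery on tight surfaces}

All maps are smooth, and closed surfaces are connected. By \emph{affine coordinates} we mean a real affine isomorphism $(z,w):\R^4\to\C^2$. We fix a smooth function $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. The first two lemmas are standard.

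\begin{lem}\label{lem:crit}
An immersion of a closed surface is tight if and only if no height function has two nondegenerate local maxima. In particular, tightness is affinely invariant.
\end{lem}

\begin{proof}
If the condition holds, then $m(\xi)=2$ whenever $h_\xi$ is a Morse function, since the minima of $h_\xi$ are the maxima of $h_{-\xi}$. So equality holds in \eqref{eq:CL}. Conversely, two nondegenerate maxima persist on an open set of directions. There $m\ge3$ almost everywhere, and \eqref{eq:CL} is strict.
\end{proof}

We call an immersion \emph{saddle} at $p$ if no height function has a critical point with definite Hessian at $p$. It is \emph{strictly saddle} at $p$ if, for each $\xi\ne0$ with $dh_\xi(p)=0$, the Hessian of $h_\xi$ at $p$ has negative determinant. Both notions are affinely invariant, and the strictly saddle points form an open set.

\begin{lem}\label{lem:replace}
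{\rm (i)} If $a^{ij}\partial_i\partial_jf+b^i\partial_if=0$ at $p$ with $(a^{ij})$ positive definite, then the immersion $f$ is saddle at $p$. In particular, harmonic immersions are saddle.

{\rm (ii)} Let $f:\Sigma\to\R^4$ be tight, and let $f':\Sigma'\to\R^4$ be an immersion of a closed surface. Suppose that an open set $U\subset\Sigma'$ is identified with an open subset of $\Sigma$, that $f'=f$ on $U$, and that $f'$ is saddle on $\Sigma'\setminus U$. Then $f'$ is tight.
\end{lem}

\begin{proof}
In (i), at a critical point $p$ of $h_\xi$ we have $a^{ij}\partial_i\partial_jh_\xi=0$, so the Hessian is not definite. In (ii), every nondegenerate maximum of $\langle\xi,f'\rangle$ lies in $U$ and is one of $\langle\xi,f\rangle$. Now apply Lemma \ref{lem:crit}.
\end{proof}

Let $\cE$ be the set of real homogeneous quadratic maps $Q:\C\to\C$ such that $\langle\nu,Q\rangle$ has negative determinant for every $\nu\neq0$. This is an open set, invariant under composition with real linear isomorphisms on either side. For a map $g:\C\to\C$, write $g''(z)$ for the quadratic term of its Taylor expansion at $z$. The height functions of the graph $w=g(z)$ that are critical at a given point have the form $\langle\nu,g\rangle$ plus a linear function of $z$. Therefore
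\begin{equation}\label{eq:graph}
\text{the graph of $g$ is strictly saddle at $z$}\quad\Longleftrightarrow\quad g''(z)\in\cE.
\end{equation}
By Lemma \ref{lem:quad}, the Jacobian determinant of $Q\in\cE$ has a constant sign on $\C\setminus\{0\}$, which we call the \emph{sign} of $Q$. By the same lemma, elements of equal sign can be joined by a path in $\cE$. Both $z^2$ and $-z^2$ are positive.

Affine coordinates are \emph{adapted} to $f$ at $p$ if $f(p)$ is the origin and the tangent plane is $\{w=0\}$. If $f$ is strictly saddle at $p$, it is then locally the graph of $g=P+O(|z|^3)$ with $P\in\cE$. We call the sign of $P$ the sign of $p$ in these coordinates. Passing to other adapted coordinates $(\alpha z+\gamma w,\beta w)$, with real linear maps $\alpha,\beta,\gamma$, replaces $P$ by $\beta\circ P\circ\alpha^{-1}$. In particular, conjugating $w$ reverses the sign.

The next lemma lets us prescribe $P$. The logarithmic interpolation in its proof is an instance of Gromov's local flexibility of open differential relations \cite{Gr,BH}.

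\begin{lem}\label{lem:jet}
Let $P,Q\in\cE$ have the same sign, and let $g=P+O(|z|^3)$ be smooth near $0$. For all small $\rho>0$ there is a smooth map $\tilde g$ such that $\tilde g=g$ for $|z|\ge\rho$, $\tilde g=Q$ near $0$, and $\tilde g''(z)\in\cE$ for $|z|\le\rho$.
\end{lem}

\begin{proof}
Put $g_1=g-\eta(|z|/\rho)(g-P)$. Then $g_1=g$ for $|z|\ge\rho$ and $g_1=P$ for $|z|\le\rho/2$. On $|z|\le\rho$ we have $g_1''=P+O(\rho)$, which lies in $\cE$ if $\rho$ is small.

Choose a smooth path $Q_s\in\cE$, $s\in\R$, with $Q_s=P$ for $s\le0$ and $Q_s=Q$ for $s\ge1$. On $|z|\le\rho/2$ replace $g_1$ by
$$
\tilde g(z)=Q_{s(z)}(z),\qquad s(z)=-\varepsilon\log\frac{2|z|}{\rho}.
$$
The resulting map is smooth and equals $Q$ near $0$. Since $|D^js|\le C\varepsilon|z|^{-j}$ for $j=1,2$, we have $\tilde g''(z)=Q_{s(z)}+O(\varepsilon)$ uniformly in $z$. The path has compact image in $\cE$, so it suffices to take $\varepsilon$ small.
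\end{proof}

\begin{df}
A \emph{patch} of radius $R$ with ends $Q_1,\dots,Q_n\in\cE$ is a saddle immersion $F=(z,w):X\to\C^2$ of a connected surface with the following property. The complement of some compact set $K\subset X$ has $n$ components, and on the $j$-th one $z$ is a diffeomorphism onto $\{|z|>R\}$ and $w=Q_j(z)$.
\end{df}

\begin{lem}\label{lem:end}
Let $Q\in\cE$, and let $b:\{|z|>R_0\}\to\C$ satisfy $|D^jb|\le C|z|^{1-j}$ for $j=0,1,2$. For all large $R$, the graph of $Q+\eta(|z|/R)\,b$ is strictly saddle over $\{|z|\ge R/2\}$.
\end{lem}

\begin{proof}
On this set the quadratic term is $Q+O(1/R)$. Apply \eqref{eq:graph}.
\end{proof}

Thus a saddle immersion whose ends are graphs of such maps $Q+b$ becomes a patch after a change arbitrarily far out.

\begin{lem}\label{lem:insert}
Let $f:\Sigma\to\R^4$ be tight and strictly saddle at distinct points $p_1,\dots,p_n$. Assume that one system of affine coordinates is adapted at all of these points. Let $F:X\to\C^2$ be a patch of radius $R$ whose $j$-th end $Q_j$ has the sign of $p_j$. Let $\Sigma'$ be obtained by removing a small disc around each $p_j$ and attaching the $j$-th end of $X$ there, using the coordinate $z$.

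Then $\Sigma'$ has a tight immersion which agrees with $f$ outside arbitrarily small neighborhoods of the $p_j$, and which on $K$ and the adjacent collars is $D_\lambda\circ F$, where $D_\lambda(z,w)=(\lambda z,\lambda^2w)$ and $\lambda>0$. The number $\lambda$ and the immersion outside $K$ can be chosen to depend only on $f$, the coordinates, the neighborhoods, $R$ and the $Q_j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:jet} and Lemma \ref{lem:replace}(ii), we may change $f$ in the given neighborhoods so that it remains tight, and near $p_j$ is the graph of $Q_j$ over a disc $\{|z|<\varepsilon\}$. Choose $\lambda$ with $2\lambda R<\varepsilon$. The map $D_\lambda$ preserves the graph of each $Q_j$. We may therefore remove the discs $\{|z|\le\lambda R\}$ and glue in the union of $K$ and the collars $\{R<|z|<2R\}$, mapped by $D_\lambda\circ F$. The result is tight by Lemma \ref{lem:replace}(ii).
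\end{proof}

We come to the main construction. We regard the normal bundle of an immersion as the quotient $N=\R^4/df(T\Sigma)$. Indices of its sections are defined as in Section \ref{ss:euler}.

\begin{pro}\label{pro:neck}
There is $R>0$ such that for every $k\in\Z$ there is a patch $F_k=(z,w):\R\times(\R/2\pi\Z)\to\C^2$ of radius $R$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] $z(t,\theta)=\sinh t\,e^{i\theta}$, and $w=\pm z^2$ where $\pm t>0$ and $|z|\ge R$.
\item[{\rm (ii)}] The section of $N$ given by the constant vector $(0,1)\in\C^2$ has finitely many zeros. They lie on $\{t=0\}$, and their indices add up to $-2k$.
\end{itemize}
\end{pro}

\begin{proof}
\emph{Construction.} Consider the harmonic function $w_*=\frac12\sinh2t\,e^{2i\theta}$. On each of the half cylinders $\pm t>0$, the map $z$ is a diffeomorphism onto $\C\setminus\{0\}$, and
$$
w_*=z^2\coth t=\pm z^2+b_\pm(z),\qquad b_\pm(z)=\pm z^2\Big(\sqrt{1+|z|^{-2}}-1\Big).
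$$
We have $|D^jb_\pm|\le C|z|^{-j}$ for $|z|\ge1$. Using Lemma \ref{lem:end}, fix $R$ such that the graphs of $\pm z^2+\eta(|z|/R)b_\pm$ are strictly saddle over $|z|\ge R/2$. This choice does not involve $k$.

Next define the harmonic functions
$$
v_k=\cosh kt\;e^{ik\theta}\quad(k\ne0),\qquad v_0=\cosh t\cos\theta+i\cosh2t\sin2\theta .
$$
For each $k$ the plane curve $\gamma_k(\theta)=v_k(0,\theta)$ is regular. For $\delta>0$ put
$$
w=\begin{cases}
w_*+\delta v_k&\text{if }|z|\le R/2,\\[2pt]
\pm z^2+\eta(|z|/R)\,(b_\pm+\delta v_k)&\text{if }|z|\ge R/2,\ \pm t>0.
\end{cases}
$$
This is a smooth function, and $F=F_k=(z,w)$ satisfies (i). For $t\ne0$, $F$ is an immersion because $z$ is a local diffeomorphism. At $t=0$ the vectors
\begin{equation}\label{eq:waist}
\partial_tF=(e^{i\theta},e^{2i\theta}),\qquad\partial_\theta F=(0,\delta\gamma_k'(\theta))
\end{equation}
are independent over $\R$. So $F$ is an immersion everywhere.

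On $|z|\le R/2$ the map $F$ is harmonic, hence saddle. On the compact set $R/2\le|z|\le R$ it is strictly saddle if $\delta=\delta(k)$ is small, by \eqref{eq:graph} and the openness of $\cE$. On $|z|\ge R$ it consists of the graphs of $\pm z^2$. Therefore $F$ is a patch.

\emph{The indices.} The section vanishes where $(0,1)$ is tangent. This cannot happen for $t\ne0$. By \eqref{eq:waist}, it happens at $(0,\theta_0)$ exactly when $\gamma_k'(\theta_0)$ is real. Near such a point use the positively oriented frame
$$
E_1=(e^{i\theta},0),\quad E_2=(ie^{i\theta},0),\quad E_3=(0,1),\quad E_4=(0,i).
$$
Then
\begin{align*}
\partial_tF&=\cosh t\,E_1+\re w_t\,E_3+\im w_t\,E_4,\\
\partial_\theta F&=\sinh t\,E_2+\re w_\theta\,E_3+\im w_\theta\,E_4,
\end{align*}
and $\re w_\theta\ne0$ near $(0,\theta_0)$. Since
$$
\det(\partial_tF,\partial_\theta F,E_2,E_4)=-\cosh t\,\re w_\theta ,
$$
the classes $[E_2],[E_4]$ form a frame of $N$, whose orientation is $-\sign\re\gamma_k'(\theta_0)$. From $[\partial_\theta F]=0$ we get
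$$
[E_3]=-\frac{1}{\re w_\theta}\big(\sinh t\,[E_2]+\im w_\theta\,[E_4]\big).
$$
At $(0,\theta_0)$, the Jacobian determinant of the two coefficients with respect to $(t,\theta)$ is $(\re w_\theta)^{-2}\,\delta\im\gamma_k''(\theta_0)$. If it is nonzero, the index is therefore
$$
-\sign\big(\re\gamma_k'(\theta_0)\,\im\gamma_k''(\theta_0)\big).
$$
For $k\ne0$ the zeros are the $2|k|$ solutions of $\cos k\theta_0=0$, and at each of them the product in brackets equals $k^3$. So the indices add up to $-2k$. For $k=0$ the zeros are the four solutions of $\cos2\theta_0=0$, and the product equals $8\sin^2\theta_0\cos\theta_0$. It is positive at two of them and negative at the other two. This proves (ii).
\end{proof}

\begin{df}
Two distinct points $p_1,p_2$ form a \emph{contact pair} of $f$ if they are strictly saddle, have the same image and the same tangent plane, and have the same sign in adapted coordinates.
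\end{df}

The last condition does not depend on the choice of adapted coordinates, since a change of coordinates multiplies both signs by the same factor.

\begin{pro}\label{pro:contact}
Let $f:\Sigma_0\to\R^4$ be a tight immersion with a contact pair $p_1,p_2$. Then there is a closed surface $\Sigma$, obtained from $\Sigma_0$ by removing discs around $p_1,p_2$ and attaching a cylinder, which has a tight immersion with normal Euler number $e$ for every $e\in2\Z$. If $\Sigma_0$ is oriented and $p_1,p_2$ induce opposite orientations on their common tangent plane, then $\Sigma$ is orientable.
\end{pro}

\begin{proof}
Choose adapted coordinates in which both points are positive. Insert the patch $F_k$ by Lemma \ref{lem:insert}, attaching the end $t>0$ at $p_1$ and the end $t<0$ at $p_2$. Since $R$ is independent of $k$, we obtain tight immersions $f_k$ of one surface $\Sigma$, which coincide outside the cylinder $K=\{|z|\le R\}$.

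On $K$ take the normal section given by $(0,1)$. The map $D_\lambda$ preserves this direction and the orientation of $\C^2$, so its indices still add up to $-2k$. The section has no zeros on $\partial K$. Extend it to $\Sigma\setminus K$ with isolated zeros, in the same way for all $k$. Adding up the indices gives
$$
e(f_k)=e(f_0)-2\kappa k,
$$
where $\kappa=\pm1$ is the orientation of the affine coordinates. As $e(f_0)$ is even, every even integer occurs.

Finally, the Jacobian determinant of $z=\sinh t\,e^{i\theta}$ is $\sinh t\cosh t$. So an orientation of the cylinder induces opposite orientations of the $z$-plane on its two ends. This proves the last statement.
\end{proof}

\section{Proof of Theorem \ref{thm:or}}

Let $\Sigma$ have genus $n+4$, where $n\ge0$. By Proposition \ref{pro:contact}, it suffices to construct a tight oriented surface of genus $n+3$ with an oppositely oriented contact pair. We use coordinates $x_1,\dots,x_4$ on $\R^4=\R^2\times\R^2$, with standard basis $e_1,\dots,e_4$.

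Put $\ell=4n+3$. Let $C$ and $C'$ be smooth convex curves obtained by slightly rounding the corners of the rectangles $[-\ell-1,\ell+1]\times[-1,1]$ and $[-5,10]\times[-10,5]$. We arrange that $C=-C$, and that the curves contain the segments
$$
I_\pm=[-\ell,\ell]\times\{\pm1\}\subset C,\qquad J_+=[1,9]\times\{5\}\subset C',\qquad J_-=\{-5\}\times[-9,-1]\subset C'.
$$
A nondegenerate local maximum of a height function on $C\times C'$ is a pair of such maxima on the two factors. By convexity there is at most one, so the torus $C\times C'$ is tight. It contains the four disjoint flat rectangles $I_\pm\times J_\pm$, with all choices of signs.

We now construct a handle from $I_-\times J_-$ to $I_+\times J_+$. Let $\varphi$ be a smooth even function which is positive on $(-1,1)$, vanishes elsewhere, and has integral one. Define
$$
r(t)=\int_\R|t-s|\,\varphi(s)\,ds,\qquad a(t)=r(t)-tr'(t),\qquad\psi(t)=\frac{\int_0^ta}{\int_0^1a},\qquad r_0=r(0).
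$$
For $|t|<1$ we have $r''>0$, $|t|<r\le1$ and $|r'|\le1$, hence $a>0$. For $|t|\ge1$ we have $r=|t|$, $a=0$ and $\psi=\sign t$. For $|t|<\frac32$ and $\theta\in\R/2\pi\Z$ put
\begin{equation}\label{eq:handle}
H(t,\theta)=\big(r\cos\theta-r_0,\ \psi,\ (r+t)\sin\theta+5\psi,\ (r-t)\sin\theta+5\psi\big).
\end{equation}

\begin{lem}\label{lem:handle}
The map $H$ is a saddle immersion. It maps the collars $1\le\pm t<\frac32$ diffeomorphically onto elliptic annuli in $I_\pm\times J_\pm$, with equal signs. On these collars the orientation $dt\wedge d\theta$ agrees with the product of the counterclockwise orientations of $C$ and $C'$.
\end{lem}

\begin{proof}
On the collars,
\begin{align*}
H&=(t\cos\theta-r_0,\ 1,\ 2t\sin\theta+5,\ 5)&&\text{for }t\ge1,\\
H&=(|t|\cos\theta-r_0,\ -1,\ -5,\ 2|t|\sin\theta-5)&&\text{for }t\le-1.
\end{align*}
These are elliptic polar coordinates in the two rectangles. As $H$ is planar there, it is saddle for $|t|\ge1$. The bivector $\partial_tH\wedge\partial_\theta H$ equals $2t\,e_1\wedge e_3$ on the first collar and $-2|t|\,e_1\wedge e_4$ on the second. The counterclockwise tangents of $I_+,J_+,I_-,J_-$ are $-e_1,-e_3,e_1,-e_4$ respectively. So the orientations agree.

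Let $|t|<1$. The vector
$$
\partial_\theta H=(-r\sin\theta,\ 0,\ (r+t)\cos\theta,\ (r-t)\cos\theta)
$$
is nonzero, and $\partial_tH$ has second component $\psi'>0$. Hence $H$ is an immersion. The operator
$$
L=a\,\partial_t^2+r''\,\partial_\theta^2+t\,r''\,\partial_t
$$
is elliptic for $|t|<1$. Using $a'=-tr''$ we find
$$
L(re^{i\theta})=r''(a-r+tr')e^{i\theta}=0,\qquad L(te^{i\theta})=0,\qquad L\psi=\frac{a\,(a'+tr'')}{\int_0^1a}=0 .
$$
Thus $LH=0$, and Lemma \ref{lem:replace}(i) applies.
\end{proof}

The linear map $\sigma(x)=(-x_1,-x_2,x_3,x_4)$ preserves $C\times C'$ together with its orientation. Consider the $n+2$ handles
$$
\sigma\circ H\qquad\text{and}\qquad H+4j\,e_1\quad(j=0,\dots,n).
$$
The first has its collars in $I_-\times J_+$ and $I_+\times J_-$. The others have their collars in $I_+\times J_+$ and $I_-\times J_-$, within the disjoint ranges $|x_1+r_0-4j|<\frac32$. Remove from the torus the closed ellipses bounded by the curves $t=\pm1$, and attach the handles along their collars. By Lemma \ref{lem:handle} and Lemma \ref{lem:replace}(ii), we obtain a tight immersion of an oriented surface $\Sigma_0$ of genus $n+3$. Each handle carries the orientation $dt\wedge d\theta$.

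\begin{lem}
Let $p_1$ and $p_2$ be the points $(t,\theta)=(0,0)$ on the handles $H$ and $\sigma\circ H$. They form a contact pair, and they induce opposite orientations on their tangent plane.
\end{lem}

\begin{proof}
Use the affine coordinates
$$
z=x_2+\tfrac i2(x_3+x_4),\qquad w=x_1+\tfrac i2(x_3-x_4).
$$
Along $H$ we have
$$
z=\psi+i(r\sin\theta+5\psi),\qquad w=r\cos\theta-r_0+it\sin\theta .
$$
Both vanish at $(0,0)$. There the Jacobian determinant of $z$ is $\psi'(0)r_0>0$, and
$$
w=\tfrac12\big(r''(0)t^2-r_0\theta^2\big)+it\theta+O\big((|t|+|\theta|)^3\big).
$$
The Hessian of $\nu_1\re w+\nu_2\im w$ has determinant $-\nu_1^2r''(0)r_0-\nu_2^2$, which is negative for $\nu\ne0$. Hence near $p_1$ the surface is the graph of $P+O(|z|^3)$ with $P\in\cE$, and it induces the positive orientation of the $z$-plane.

In these coordinates $\sigma(z,w)=(-\bar z,-\bar w)$. So near $p_2$ the surface is the graph of $-\overline{P(-\bar z)}+O(|z|^3)$, and it induces the negative orientation of the $z$-plane. The new quadratic map is $P$ composed with a reflection on each side. It therefore lies in $\cE$ and has the sign of $P$.
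\end{proof}

Proposition \ref{pro:contact} now yields an orientable surface of genus $n+4$ which has a tight immersion with any given even Euler number. By Proposition \ref{pro:hirsch}, these immersions represent all regular homotopy classes, and by \eqref{eq:CL} each minimizes $\tau$. This completes the proof of Theorem \ref{thm:or}.

\section{Proof of Theorem \ref{thm:non}}

Attaching a cylinder lowers the Euler characteristic by two and preserves non-orientability. In view of Proposition \ref{pro:contact}, we therefore need a tight immersion with a contact pair on each non-orientable surface with $\chi\le-3$.

We start with a projection of the Veronese surface, whose tightness goes back to Kuiper \cite{K3}. Write $\RP^2=\{(\zeta,s)\in\C\times\R:|\zeta|^2+s^2=1\}/\pm$ and put
$$
V(\zeta,s)=(s\zeta,\zeta^2)\in\C^2.
$$
This is an immersion. Indeed, the second component is a local diffeomorphism for $0<|\zeta|<1$, the first is one at $\zeta=0$, and along $s=0$ the tangent plane is spanned by $(\zeta,0)$ and $(0,2i\zeta^2)$. Each height function is the restriction of a quadratic form on $\R^3$. A nondegenerate local maximum is the eigenline of a simple largest eigenvalue, so $V$ is tight by Lemma \ref{lem:crit}. Near $\zeta=0$ the surface is the graph $w=z^2/s^2=z^2+O(|z|^4)$. Hence this point is strictly saddle and positive.

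\begin{lem}\label{lem:genus2}
There is a patch with the single end $z^2$, defined on a once punctured orientable surface of genus two, which has a contact pair.
\end{lem}

\begin{proof}
Let $X=\{(x,y)\in\C^2:y^2=1-x^5\}$. This is a Riemann surface of genus two with one puncture, and $dx/y$ is a holomorphic form without zeros on $X$. Define
$$
\alpha=\frac{x^2\,dx}{y}-c\,\overline{\Big(\frac{x\,dx}{y}\Big)},\qquad
c=\int_0^1\frac{x^2\,dx}{\sqrt{1-x^5}}\bigg/\int_0^1\frac{x\,dx}{\sqrt{1-x^5}}\ \in(0,1).
$$
The form $\alpha$ is closed, and we claim that it is exact. Let $\omega=e^{2\pi i/5}$ and $p_\pm=(0,\pm1)$. For $j=0,\dots,4$, the preimage of the segment $[0,\omega^j]$ under $x$ is an arc $\Gamma_j$ from $p_+$ to $p_-$. By the choice of $c$,
$$
\int_{\Gamma_0}\alpha=2\int_0^1\frac{x^2-cx}{\sqrt{1-x^5}}\,dx=0 .
$$
The automorphism $(x,y)\mapsto(\omega x,y)$ permutes the arcs cyclically. It multiplies $\alpha$ by $\omega^3$, because $\overline{\omega^2}=\omega^3$. Hence $\int_{\Gamma_j}\alpha=0$ for all $j$. The complement of the five arcs is a punctured disc around the puncture of $X$, so the cycles $\Gamma_j-\Gamma_0$ generate $H_1(X)$. Thus $\alpha=du$ for a harmonic function $u:X\to\C$, and we may take $u(p_+)=u(p_-)=0$.

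Put $F=(z,w)=(u,-4x)$. Where $y\ne0$, the function $x$ is a local coordinate. Where $y=0$ we have $|x^2|=1>c=c|x|$, so the complex linear part of $du$ is larger than the antilinear part, and $du$ is invertible. Hence $F$ is a harmonic immersion, and in particular it is saddle.

Near the puncture there is a coordinate $\zeta\to\infty$ with $x=-\zeta^2$ and $y=\zeta^5\sqrt{1+\zeta^{-10}}$. In this coordinate
$$
\frac{x^2\,dx}{y}=-2\big(1+O(|\zeta|^{-10})\big)\,d\zeta,\qquad\frac{x\,dx}{y}=O(|\zeta|^{-2})\,d\zeta .
$$
So $u+2\zeta$ is a bounded harmonic function near $\zeta=\infty$, and its $j$-th derivatives are $O(|\zeta|^{-1-j})$ for $j\ge1$. It follows that $z=u$ maps a neighborhood of the puncture diffeomorphically onto $\{|z|>R_0\}$, with inverse $\zeta=-z/2+\beta(z)$, where $|D^j\beta|\le C|z|^{-j}$. Therefore
$$
w=4\zeta^2=z^2+b(z),\qquad b=-4z\beta+4\beta^2,\qquad|D^jb|\le C|z|^{1-j}.
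$$
By Lemma \ref{lem:end}, we can turn $F$ into a patch with end $z^2$ without changing it near $p_\pm$.

Finally, near $p_\pm$ we have $y=\pm1+O(|x|^5)$, hence
$$
u=\mp\frac c2\,\bar x^2+O(|x|^3).
$$
Both points are mapped to the origin, and both have tangent plane $\{z=0\}$. In the adapted coordinates $(x,u)$ the two sheets have the quadratic terms $\mp\frac c2\bar x^2$. These belong to $\cE$ and are both negative. So $p_+,p_-$ is a contact pair.
\end{proof}

Insert this patch into $V$ at $\zeta=0$, using Lemma \ref{lem:insert}. Contact pairs are preserved by affine maps. We thus obtain a tight immersion with a contact pair on the connected sum of $\RP^2$ and the surface of genus two, which has $\chi=-3$.

To lower $\chi$ further we use the minimal M\"obius band of de Oliveira \cite{Ol}, in the parametrization of \cite{FS}.

\begin{lem}\label{lem:crosscap}
There is a patch with the single end $z^2$ which is defined on the open M\"obius band.
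\end{lem}

\begin{proof}
The harmonic map
$$
F(t,\theta)=\big(\sinh t\,e^{i\theta},\ \tfrac12\cosh2t\,e^{2i\theta}\big)
$$
is invariant under $(t,\theta)\mapsto(-t,\theta+\pi)$, so it descends to the M\"obius band. For $t\ne0$ its first component is a local diffeomorphism. At $t=0$ the derivatives $(e^{i\theta},0)$ and $(0,ie^{2i\theta})$ are independent. Hence $F$ is a saddle immersion. Away from $t=0$ it is the graph of $w=z^2+z/(2\bar z)$, and Lemma \ref{lem:end} applies.
\end{proof}

The strictly saddle points of an immersion form an open set. If there is a contact pair, we can therefore find a third strictly saddle point, and choose adapted coordinates in which it is positive. Inserting the patch of Lemma \ref{lem:crosscap} there preserves tightness, leaves the contact pair unchanged, and lowers $\chi$ by one. By induction, every non-orientable closed surface with $\chi\le-3$ has a tight immersion with a contact pair. Theorem \ref{thm:non} now follows from Propositions \ref{pro:contact} and \ref{pro:hirsch} and inequality \eqref{eq:CL}.

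\section{Appendix}

\subsection{Quadratic maps of the plane}

\begin{lem}\label{lem:quad}
Every $Q\in\cE$ has the form $Q(z)=\beta\big((\alpha z)^2\big)$, where $\alpha,\beta\in GL_2(\R)$ and $\det\alpha>0$. On $\C\setminus\{0\}$ the Jacobian determinant of $Q$ has the sign of $\det\beta$. Two elements of $\cE$ with the same sign are joined by a smooth path in $\cE$.
\end{lem}

\begin{proof}
On the three-dimensional space of real binary quadratic forms, the determinant is a quadratic form of signature $(+,-,-)$. By the definition of $\cE$, the two components of $Q$ span a plane on which it is negative definite. The orthogonal complement of this plane is therefore spanned by a definite binary form, which we write as $|\alpha z|^2$ with $\det\alpha>0$.

The orthogonal complement of $|z|^2$ consists of the trace-free forms, and is spanned by $\re z^2$ and $\im z^2$. Hence the components of $Q$ and those of $(\alpha z)^2$ span the same plane, which gives $\beta$. The Jacobian determinant of $Q$ is $4|\alpha z|^2\det\alpha\det\beta$. The last statement follows because the matrices whose determinant has a given sign form a connected set.
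\end{proof}

\subsection{The normal Euler number}\label{ss:euler}

Fix an orientation of $\R^4$. A local orientation of $\Sigma$ orients the normal bundle $N$ of an immersion $f$, by requiring $T\Sigma\oplus N$ to be positive. The index of an isolated zero of a section of $N$ does not depend on the local orientation, since reversing it reverses both $T\Sigma$ and $N$. The sum of the indices of a section with isolated zeros is the normal Euler number $e(f)$. It is defined in the same way for any fibrewise injective bundle map $T\Sigma\to\R^4$, and it is a homotopy invariant.

We use the theorem of Hirsch \cite{Hi} in the following form: two immersions $\Sigma\to\R^4$ are regularly homotopic if and only if their differentials are homotopic through fibrewise injective bundle maps. The next consequence is well known. We include the argument to cover the non-orientable case.

\begin{pro}\label{pro:hirsch}
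The number $e(f)$ is even. Two immersions of a closed connected surface into $\R^4$ are regularly homotopic if and only if they have the same normal Euler number.
\end{pro}

\begin{proof}
Modulo two, $e(f)$ is $w_2(N)=w_1(\Sigma)^2+w_2(\Sigma)$, which vanishes on every closed surface.

Fibrewise injective maps are the sections of a bundle whose fibre is homotopy equivalent to the Stiefel manifold $V_2(\R^4)\cong\Sp^3\times\Sp^2$. This fibre is simply connected. Its group $\pi_2\cong\Z$ is generated by the sphere of frames $(e_1,v)$, with $v$ a unit vector orthogonal to $e_1$. Over this sphere the quotient plane bundle is $T\Sp^2$, which has Euler number $\pm2$.

Any two sections can therefore be deformed so that they agree outside a disc. On the disc they differ by some $d\in\pi_2\cong\Z$, and their Euler numbers differ by $\pm2d$. If the Euler numbers agree, then $d=0$ and the sections are homotopic. The converse follows from the homotopy invariance of $e$.
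\end{proof}

\end{document}
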